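\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
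\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Mean-field limit under weakly singular communication]{Uniform in time mean-field limit for the Cucker-Smale system under weakly singular communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{92D25, 35Q83, 82C22}


\keywords{Cucker-Smale, singular communication, mean-field limit, weak-strong uniqueness, propagation of chaos}

\begin{abstract}
We consider the Cucker-Smale system in $\R^n$, $n\geq 2$, with the singular kernel $\phi(x)=|x|^{-\alpha}$. Let $f$ be a solution of the Vlasov-Alignment equation with bounded, compactly supported data and bounded spatial density. For every $0<\alpha<1$ we prove that the empirical measure $\mu_t$ of any flock with the same momentum satisfies
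\[
\sup_{t}\cW_1(\mu_t,f_t)\leq C\min\left\{\cW_\infty(\mu_0,f_0),\ \cW_1(\mu_0,f_0)^{\frac1{2n+1}}\right\}.
\]
No cut-off, separation of agents or randomness is required, and $C$ does not depend on the length of the time interval. Such solutions $f$ exist locally for all data and globally under strong coupling. The estimate implies weak-strong uniqueness of measure-valued solutions and uniform in time propagation of chaos in the frame of the flock. The range of exponents is sharp: for each $\alpha\geq1$ the mean-field limit fails along suitable weakly convergent data.

The proof combines exponential flocking, used as in the work of Nguyen and Shvydkoy on smooth kernels, with an interaction functional which controls close encounters.
\end{abstract}

\maketitle

\section{Background and main results}

In the model of Cucker and Smale \cite{CS}, each of $N$ agents adjusts its velocity to those of the others, with a strength which depends on distance:
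\begin{equation}\label{e:CS}
\left\{\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i),
\end{aligned}\right.
\qquad (x_i,v_i)\in\R^n\times\R^n.
\end{equation}
The mean-field problem is to show that the empirical measures $\mu^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$, if they converge at $t=0$, converge at later times to the solution of the Vlasov-Alignment equation
\begin{equation}\label{e:VE}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(fF(f))=0,\qquad F(f)(x,v)=\int_{\R^{2n}}\phi(x-y)(w-v)\dd f_t(y,w).
\end{equation}
For Lipschitz kernels this was done by Ha and Liu \cite{HL}, and stability uniformly in time was studied by Ha, Kim and Zhang \cite{HKZ}. Nguyen and Shvydkoy \cite{NS} inserted the flocking estimates for heavy tail kernels into the coupling of the characteristics of \eqref{e:CS} and \eqref{e:VE}. The term containing $\nabla\phi$ then carries an exponentially decaying factor, and the error in propagation of chaos grows linearly in time instead of exponentially. For recent uniform in time results with regular kernels see \cite{HWY,KRT} and the references there.

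This paper concerns the singular kernel, also introduced in \cite{HL},
\begin{equation}\label{e:phi}
\phi(x)=|x|^{-\alpha}.
\end{equation}
If $\alpha\geq1$, agents never collide \cite{CCMP}. In the weakly singular range $0<\alpha<1$ they may collide and even stick together \cite{P14,P15}. Mucha and Peszek \cite{MP} proved for $\alpha<\frac12$ that a subsequence of the empirical measures converges to a measure-valued solution of \eqref{e:VE}. They obtained uniqueness for atomic data only, and pointed out that the constant in the usual stability estimate
\begin{equation}\label{e:Dob}
\cW_1(\mu_t,f_t)\leq C(t)\,\cW_1(\mu_0,f_0)
\end{equation}
degenerates with the minimal distance between agents; see also the survey \cite{MMPZ}. Here $\cW_p$ is the Wasserstein distance. Carrillo, Choi and Hauray \cite{CCH} showed that \eqref{e:VE} is locally well-posed in $L^p$ classes, but this does not identify limits of particle systems, which a priori are only measures. Ha, Kim, Pickl and Zhang \cite{HKPZ} obtained the limit for random data with an $N$-dependent cut-off. Without cut-off, uniform in time limits are known for $n=1$, by Choi and Zhang \cite{CZ}, and for a matrix-valued variant of the model, by Peszek and Poyato \cite{PP}. Both rest on a reduction to a first order system, which is not available for \eqref{e:phi} when $n\geq2$.

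For Newtonian systems, Hauray and Jabin \cite{HJ07,HJ15} treat forces of size $|x|^{-\alpha}$, $\alpha<1$, for well separated configurations. The duality method \cite{BDJ,DJ} reaches square integrable and planar Coulomb forces for chaotic data. These results concern forces independent of velocity and bounded time intervals.

We address the following question. \emph{For which $\alpha$ does the mean-field limit for \eqref{e:phi} hold in dimension $n\geq2$ along every convergent sequence of initial configurations, and is it uniform in time?} When the limit has bounded density, the answer is that it holds exactly for $\alpha<1$, and that it is then uniform.

Except in Theorem~\ref{t:fail} and its proof, we assume $n\geq2$ and $0<\alpha<1$. We write $z=(x,v)$, $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$, and denote by $\rho^\mu$ the spatial marginal of $\mu$. One definition covers both particles and measures.

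\begin{definition}\label{d:sol}
Let $0\leq\e\leq1$ and $\phi_\e(x)=\max\{|x|,\e\}^{-\alpha}$, so that $\phi_0=\phi$. A \emph{Lagrangian solution} with kernel $\phi_\e$ on $[0,T)$ consists of a probability space $(\Xi,m)$ and a measurable family of locally absolutely continuous curves $z_i=(x_i,v_i)$, $i\in\Xi$, with bounded initial values, such that
\[
\dot x_i=v_i,\quad \dot v_i=\int\phi_\e(x_{ij})v_{ji}\dd m_j\quad\text{a.e.},\qquad
\int_0^t\!\iint\phi_\e(x_{ij})|v_{ij}|\dd m_i\dd m_j\dd s<\infty\quad(t<T).
\]
We denote by $\mu_t$ the law of $z_i(t)$, and call the solution \emph{centered} if $\int v\dd\mu_0=0$.
\end{definition}

We use the convention $\phi(0)\cdot0=0$. Note that $v_{ij}=0$ at almost every time when $x_{ij}=0$. System \eqref{e:CS} is the case $\Xi=\{1,\dots,N\}$. The measure-valued solutions of \cite{MP} satisfy the above integrability condition by definition. They are therefore Lagrangian by the superposition principle \cite{AC}, which states that a probability solution of a continuity equation with an integrable vector field is the law of a random integral curve. The parameter $\e$ serves only to include particle trajectories which are continued through collisions by approximation, see Remark~\ref{r:limit}.

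We call a compactly supported weak solution $f$ of \eqref{e:VE} \emph{regular} if $f_0$ is a bounded probability density and $\rho^f$ is bounded on compact time intervals. Since $1+\alpha<n$, the field $F(f)$ is then locally Lipschitz. Hence $f_t=\bar\Phi_t\sharp f_0$, where $\bar\Phi_t$ is the characteristic flow, and $f$ is a Lagrangian solution.

We will use the flocking theorem of \cite{CS,HL} in the following form. Given $R\geq1$ and $0<A\leq R$, fix $\lambda=\lambda(\alpha,R)\in(0,1]$ with $\lambda\leq(2R+4R/\lambda)^{-\alpha}$, which is possible because $\alpha<1$. Put
\begin{equation}\label{e:Omega}
\Omega_t=\left\{(x,v):\ |x|\leq R+\tfrac A\lambda(1-e^{-\lambda t}),\ \ |v|\leq Ae^{-\lambda t}\right\}.
\end{equation}

\begin{proposition}\label{p:flock}
A centered Lagrangian solution with $\supp\mu_0\subset\Omega_0$ satisfies $\supp\mu_t\subset\Omega_t$ for all $t$. The same holds for any even kernel bounded below by $\max\{|x|,1\}^{-\alpha}$.
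\end{proposition}

Our main result is a substitute for \eqref{e:Dob} whose constant does not depend on time.

\begin{theorem}\label{t:main}
Let $0<T\leq\infty$, $0<\delta\leq1$ and $0\leq\e\leq\delta/4$. Let $f$ be a regular solution and $\mu$ a Lagrangian solution with kernel $\phi_\e$ on $[0,T)$. Suppose that both are centered and initially supported in $\{|x|\leq R,\ |v|\leq R\}$, and that
\begin{equation}\label{e:hyp}
\|f_0\|_\infty\leq M,\qquad \sup_{t<T}\|\rho^f_t\|_\infty\leq M,\qquad \sup_{z\in\R^{2n}}\mu_0(B(z,\delta))\leq M\delta^{2n}.
\end{equation}
Then, with $C$ depending only on $n,\alpha,R,M$,
\begin{equation}\label{e:main}
\sup_{t<T}\cW_1(\mu_t,f_t)\leq C\left(\cW_1(\mu_0,f_0)+\delta\right).
\end{equation}
\end{theorem}

The last condition in \eqref{e:hyp} only selects the scale $\delta$. Indeed,
\[
\mu_0(B(z,\delta))\leq f_0(B(z,2\delta))+\delta^{-1}\cW_1(\mu_0,f_0),
\]
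and the second term can be dropped if $\delta>\cW_\infty(\mu_0,f_0)$. So for $\e=0$ and \emph{any} centered $\mu_0$ with the stated support,
\begin{equation}\label{e:any}
\sup_{t<T}\cW_1(\mu_t,f_t)\leq C\min\left\{\cW_\infty(\mu_0,f_0),\ \cW_1(\mu_0,f_0)^{\frac1{2n+1}}\right\}.
\end{equation}
If $\mu$ is not centered, a Galilean change of frame adds $C(1+t)|\int v\dd\mu_0|$ to the right hand side. Taking $\mu_0=f_0$ gives weak-strong uniqueness: a measure-valued solution in the sense of \cite{MP} coincides with the regular solution as long as the latter exists.

The next statement supplies solutions to which the theorem applies.

\begin{proposition}\label{p:exist}
Let $f_0\leq MA^{-n}$ be a centered probability density supported in $\Omega_0$. There is a regular solution on some interval $[0,T)$ with $\rho^f\leq C(n)M$. If $A\leq A_*(n,\alpha,R,M)$, one can take $T=\infty$.
\end{proposition}

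Multiplying $\phi$ by a constant $b$ is equivalent to the rescaling $(t,v)\mapsto(bt,v/b)$. Thus every bounded, compactly supported datum gives $T=\infty$ once the coupling is strong enough.

For independent initial data we obtain propagation of chaos. Let $v_c=\frac1N\sum_iv_i(0)$, let $\tilde\mu^N_t$ be the empirical measure of the points $(x_i-tv_c,v_i-v_c)$, and let $f^{(k)}_t$ be the joint law of $k$ distinct agents chosen at random.

\begin{theorem}\label{t:chaos}
Let $f$ be as in Theorem~\ref{t:main}, $N\geq2$, and $\delta_N=(\log N/N)^{1/(2n)}$. Let the agents start from the law $f_0^{\otimes N}$ and follow any measurable choice of solutions of \eqref{e:CS} with kernel $\phi_\e$, $0\leq\e\leq\delta_N/4$. Then for all $k\leq N$ and $t<T$,
\begin{equation}\label{e:chaos}
\E\sup_{s<T}\cW_1(\tilde\mu^N_s,f_s)\leq C\delta_N,\qquad
\cW_1(f^{(k)}_t,f_t^{\otimes k})\leq Ck\left(\delta_N+\frac t{\sqrt N}\right).
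\end{equation}
\end{theorem}

The first rate is optimal up to the logarithm, since no measure with $N$ atoms is closer to $f_0$ than $cN^{-1/(2n)}$. The term $t/\sqrt N$ comes solely from the drift of the center of mass.

The idea that we take from \cite{NS} is to let the decay of velocities pay for the derivative of the kernel. We use it three times. It closes the coupling estimate \eqref{e:PK}, where, as in \cite{HKZ}, we also keep the dissipation available at equal momenta. It makes the flow of a regularized force Lipschitz uniformly in time. Finally, since each agent travels a finite distance, it bounds by $C/\delta$ the number of successive encounters at distance $\delta$.

What the smooth theory does not provide is a bound on the effect of these encounters. This is the content of Proposition~\ref{p:close}, which is proved with a functional of pairs of agents. One part of the functional is of interaction Morawetz type \cite{CKSTT}. The other decreases under alignment and absorbs the errors of the first, in the way Glimm's interaction potential does for conservation laws \cite{Glimm}. The device of propagating a density bound at a small scale $\delta$ goes back to \cite{HJ07}, and the use of bounded spatial densities in stability estimates to Loeper \cite{Loeper}.

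Our last result shows that the restriction $\alpha<1$ is necessary.

\begin{theorem}\label{t:fail}
Let $\alpha\geq1$, and let $f_0$ be any bounded, compactly supported probability density. There exist $c>0$ and initial configurations with distinct positions, contained in a fixed ball, such that $\cW_1(\mu_0^N,f_0)\to0$ and
\[
\limsup_{N\to\infty}\int|v|^2\dd\mu^N_t\leq\int|v|^2\dd f_0-c\qquad\text{for every }t>0.
\]
In particular, on no time interval $[0,T]$ does $\mu^N$ converge to a weakly continuous curve starting from $f_0$.
\end{theorem}

\section{Close encounters in the weakly singular system}\label{s:close}

Fix $0<\delta\leq1$ and $0\leq\e\leq\delta/4$. We write $\langle w\rangle=(1+|w|^2)^{1/2}$, regard radial kernels also as functions of $|x|$, and omit $\dd m$ in integrals over labels.

Let $\varrho$ be a smooth non-decreasing function with $\varrho(r)\geq r$, $\varrho=\frac12$ on $[0,\frac14]$, and $\varrho(r)=r$ for $r\geq1$. We split the kernel into a regular part and a short range part,
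\[
\phi^\sharp(x)=\big(\delta\varrho(|x|/\delta)\big)^{-\alpha},\qquad \phi^\flat=\phi_\e-\phi^\sharp.
\]
With $c_0=1-2^{-\alpha}$ they satisfy
\begin{gather}
\phi^\sharp(x)\geq\max\{|x|,1\}^{-\alpha},\qquad|\nabla^l\phi^\sharp(x)|\leq C(|x|+\delta)^{-\alpha-l},\quad l=0,1,2,\label{e:sharp}\\
0\leq\phi^\flat\leq\phi_\e\one_{|x|\leq\delta},\qquad \phi^\flat\geq c_0\phi_\e\ \text{ for }|x|\leq\delta/4.\label{e:flat}
\end{gather}
For a Lagrangian solution $\mu$ put
\[
F^\sharp(t,x,v)=\int\phi^\sharp(x-y)(w-v)\dd\mu_t(y,w),\qquad
\cQ_t(\psi)=\iint\phi^\flat(x_{ij})\,v_{ji}\cdot\nabla_v\psi(z_i).
\]
Then every $C^1$ function $\psi_t(z)$ satisfies
\begin{equation}\label{e:weak}
\ddt\int\psi_t\dd\mu_t=\int(\partial_t+v\cdot\nabla_x+F^\sharp\cdot\nabla_v)\psi_t\dd\mu_t+\cQ_t(\psi_t).
\end{equation}
We estimate $\cQ$ over the time it takes to cross a distance $\delta$. Nothing is assumed about the arrangement of agents below that scale.

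\begin{proposition}\label{p:close}
For every $L\geq0$ there are $\kappa_0\in(0,1]$ and $C$, depending only on $n,\alpha,L$, with the following property. Let $I=[t_0,t_1]$, $|I|\leq1$, and suppose that for $t\in I$ and almost all $i$
\[
|I|\left(|v_i|+|F^\sharp(t,z_i)|\right)\leq\delta,\qquad \sup_x\rho^\mu_t(B(x,\delta))\leq\kappa\delta^\alpha,\qquad\kappa\leq\kappa_0.
\]
Let $\omega>0$ be such that $\log\omega$ is $(L/\delta)$-Lipschitz on $\R^{2n}$, and suppose that
$\delta|\nabla_v\psi_t|+\delta^2|\nabla_z\nabla_v\psi_t|\leq\omega$
on a convex set containing $\supp\mu_t$. Then
\begin{equation}\label{e:close}
\int_I|\cQ_t(\psi_t)|\dd t\leq C\kappa\int\omega\dd\mu_{t_0}.
\end{equation}
\end{proposition}

\begin{proof}
Replace $(x,v,\e,m)$ by $(x/\delta,v/\delta,\e/\delta,\delta^{-\alpha}m)$. Both sides of \eqref{e:close} are multiplied by $\delta^{-\alpha}$. So we may assume that $\delta=1$, that $m$ is a finite measure, and that
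\[
\dot x_i=v_i,\qquad\dot v_i=F_i+\int\phi^\flat(x_{ij})v_{ji}\dd m_j,\qquad |v_i|+|F_i|\leq V:=1/|I|,
\]
where $V\geq1$. The agents in any spatial ball of radius $1$ have mass at most $\kappa$. The quantity to be controlled is
\[
d_{ij}=\one_{|x_{ij}|\leq1}\,\phi_\e(x_{ij})\,|v_{ij}|\min\{1,|v_{ij}|\}.
\]
It is integrable on $I\times\Xi^2$ by Definition~\ref{d:sol}. Symmetrization gives
\[
\cQ_t(\psi)=-\frac12\iint\phi^\flat(x_{ij})\,v_{ij}\cdot\big(\nabla_v\psi(z_i)-\nabla_v\psi(z_j)\big).
\]
If $|v_{ij}|\geq1$, we bound the two gradients separately. Otherwise we use the mean value theorem and the inequality $r\phi_\e(r)\leq1$ for $r\leq1$. This yields
\begin{equation}\label{e:Qd}
|\cQ_t(\psi_t)|\leq C\iint\omega(z_i)d_{ij}+C\kappa\int\omega(z_i).
\end{equation}

\smallskip
\noindent\emph{Step 1: the interaction functional.}
Fix a smooth radial $\chi$ with $\one_{|x|\leq1}\leq\chi\leq\one_{|x|\leq2}$. Let $\theta(z)$ be either $\chi(x-x_0)$ or $\chi(x-x_0)\chi(v-v_0)$. Put $g(x)=\phi_\e(x)x$, $K=12/c_0$, and
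\[
S(z,z')=\frac{(\theta(z)+\theta(z'))\chi(x-x')}{\langle v-v'\rangle},\qquad
H(z,z')=S(z,z')\big(g(x-x')\cdot(v-v')-K|v-v'|\big).
\]
Both functions are symmetric and bounded. Let
\[
\cH(t)=\iint H(z_i,z_j),\qquad N_\theta=\sup_{t\in I}m\{i:z_i(t)\in\supp\theta\},
\]
so that $|\cH|\leq C\kappa N_\theta$.

Since $r|\phi_\e'(r)|\leq\alpha\phi_\e(r)$, for almost every pair $(i,j)$ the function $g_{ij}=g(x_{ij})$ is absolutely continuous in time, and
\begin{equation}\label{e:gdot}
|\dot g_{ij}|\leq2\phi_\e(x_{ij})|v_{ij}|,\qquad \dot g_{ij}\cdot v_{ij}\geq(1-\alpha)\phi_\e(x_{ij})|v_{ij}|^2.
\end{equation}
For $\e=0$ this follows by applying the same inequalities to $\phi_{\e'}(x_{ij})x_{ij}$ and letting $\e'\to0$, with dominated convergence. Also $\ddt|v_{ij}|=e_{ij}\cdot\dot v_{ij}$ almost everywhere, where $e_{ij}=v_{ij}/|v_{ij}|$, and $e_{ij}=0$ if $v_{ij}=0$. With this convention the gradient of $H$ in its first velocity argument is
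\begin{equation}\label{e:P}
P_{ij}=E_{ij}g_{ij}-KS_{ij}e_{ij}+E'_{ij},
\end{equation}
where the subscripts mean evaluation at $(z_i,z_j)$, and
\[
E=S\Id+\nabla_vS\otimes(v-v'),\qquad E'=-K|v-v'|\nabla_vS.
\]
Because of the factor $\langle v-v'\rangle^{-1}$, the functions $S,E,E'$ are bounded and globally Lipschitz, and
\begin{equation}\label{e:E}
|E|\leq S+C\min\{1,|v-v'|\}.
\end{equation}

We now differentiate $\cH$. The terms in which an $x$-derivative falls on $S$, and the terms containing $F_i$, are bounded by $CV\kappa N_\theta$. By \eqref{e:gdot},
\begin{equation}\label{e:Hdot}
\ddt\cH\geq c\iint\theta(z_i)d_{ij}-CV\kappa N_\theta+2\iiint\phi^\flat(x_{ik})\,v_{ki}\cdot P_{ij}.
\end{equation}
All integrals converge absolutely for almost every $t$ and are integrable in time, since $P$ is bounded. After averaging over the permutations of $(i,j,k)$, the last term becomes $\frac13\iiint\cT_{ijk}$, where
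\[
\cT_{ijk}=\tau_{ik|j}+\tau_{kj|i}+\tau_{ji|k},\qquad
\tau_{ik|j}=-\phi^\flat(x_{ik})\,v_{ik}\cdot(P_{ij}-P_{kj}).
\]

\smallskip
\noindent\emph{Step 2: an inequality for three agents.}
Denote by $D$ and $U$ the diameters of $\{x_i,x_j,x_k\}$ and $\{v_i,v_j,v_k\}$. Clearly $\cT_{ijk}=0$ unless $D\leq3$ and one of the three points lies in $\supp\theta$.

\begin{claim}\label{c:triple}
Almost everywhere, $\cT_{ijk}\geq-C(V+d_{ij}+d_{jk}+d_{ki})$.
\end{claim}

We may assume that coinciding positions have coinciding velocities, and that $0<D\leq3$. Consider a pair with $r=|x_{ik}|\leq1$; the other pairs do not contribute. By \eqref{e:P},
\[
P_{ij}-P_{kj}=E_{ij}(g_{ij}-g_{kj})-KS_{ij}(e_{ij}-e_{kj})+O\big(r+\min\{1,|v_{ik}|\}\big).
\]
The remainder contributes at most $C(V+d_{ik})$ to $|\tau_{ik|j}|$.

For the first term, note that $r\phi_\e(r)$ is non-decreasing. Hence for $|y|\leq|x|$,
\[
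|g(x)-g(y)|\leq\phi_\e(x)|x-y|+(\phi_\e(y)-\phi_\e(x))|y|\leq2\phi_\e(x)|x-y|.
\]
As $\max\{|x_{ij}|,|x_{kj}|\}\geq D/2$, we get $|g_{ij}-g_{kj}|\leq4r\phi_\e(D)$. Let $S_*=\min\{S_{ij},S_{jk},S_{ki}\}$. By \eqref{e:E} and the Lipschitz continuity of $S$, we have $|E_{ij}|\leq S_*+C(D+\min\{1,U\})$. Using $r\phi_\e(r)\leq1$ again, the first term contributes at most
\[
4S_*\phi_\e(D)U+CD\phi_\e(D)U+C\phi_\e(D)U\min\{1,U\}.
\]
Here the second summand is at most $CV$. So is the third if $D>1$. If $D\leq1$, the third is at most $C(d_{ij}+d_{jk}+d_{ki})$, as one sees from the pair which realizes $U$.

The remaining term has a favorable sign. Indeed, $v_{ik}=v_{ij}-v_{kj}$ and the map $w\mapsto w/|w|$ is monotone, so
\[
q_{ik|j}:=v_{ik}\cdot(e_{ij}-e_{kj})\geq0.
\]
Adding the three pairs, we find
\begin{equation}\label{e:T}
\cT_{ijk}\geq S_*\Big(K\sum_{\text{three pairs}}\phi^\flat(x_{ik})q_{ik|j}-12\phi_\e(D)U\Big)-C(V+d_{ij}+d_{jk}+d_{ki}).
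\end{equation}
If $D>\frac14$, then $\phi_\e(D)U\leq CV$ and the claim follows. If $D\leq\frac14$, all three values of $\phi^\flat$ are at least $c_0\phi_\e(D)$ by \eqref{e:flat}. Collecting the coefficients of $e_{ij}$, $e_{jk}$, $e_{ki}$ gives the identity
\[
q_{ik|j}+q_{kj|i}+q_{ji|k}=|v_{ij}|+|v_{jk}|+|v_{ki}|\geq U.
\]
Since $Kc_0=12$, the bracket in \eqref{e:T} is non-negative. This proves the claim.

\smallskip
\noindent\emph{Step 3: absorption.}
Let
\[
B_*=\sup_{x_0}\int_I\iint\one_{|x_i-x_0|\leq1}\,d_{ij}\dd t<\infty.
\]
We integrate \eqref{e:Hdot} over $I$, using Claim~\ref{c:triple} and $V|I|=1$. In each contributing triple one agent lies in $\supp\theta$. If the factor $d$ involves that agent, integration over the third agent gives $C\kappa$. If it does not, the two agents it involves lie within distance $5$ of $x_0$. Therefore
\begin{equation}\label{e:local}
\int_I\iint\theta(z_i)d_{ij}\dd t\leq C\kappa N_\theta+C\kappa\int_I\iint\one_{\supp\theta}(z_i)\,d_{ij}\dd t+CN_\theta B_*.
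\end{equation}
First take $\theta=\chi(x-x_0)$. Then $N_\theta\leq C\kappa$, so $B_*\leq C\kappa^2+C\kappa B_*$. For small $\kappa_0$ we conclude that $B_*\leq C\kappa^2$.

Next, for $\zeta=(x_0,v_0)$ put $G_\zeta(z)=e^{-(L+1)\langle z-\zeta\rangle}$. Estimate \eqref{e:Qd} applies to $\psi=G_\zeta$ with the weight $CG_\zeta$, and gives
\[
\ddt\int G_\zeta(z_i)\leq CV\int G_\zeta(z_i)+C\iint G_\zeta(z_i)d_{ij}.
\]
By Gr\"onwall's lemma,
\begin{equation}\label{e:mass}
\sup_{t\in I}\int G_\zeta(z_i(t))\leq C\cN(\zeta),\qquad
\cN(\zeta):=\int G_\zeta(z_i(t_0))+\int_I\iint G_\zeta(z_i)d_{ij}\dd t.
\end{equation}
Now take $\theta=\chi(x-x_0)\chi(v-v_0)$ in \eqref{e:local}. Since $\one_{\supp\theta}\leq CG_\zeta$, we obtain
\begin{equation}\label{e:cell}
\int_I\iint\one_{|z_i-\zeta|\leq1}\,d_{ij}\dd t\leq C\kappa\cN(\zeta).
\end{equation}
Let $\cB=\int_I\iint\omega(z_i)d_{ij}\dd t$ and $\cM=\int\omega(z_i(t_0))$. Both are finite, because the agents stay in a bounded set. The integrals $\int\omega(\zeta)G_\zeta(z)\dd\zeta$ and $\int_{|z-\zeta|\leq1}\omega(\zeta)\dd\zeta$ are comparable to $\omega(z)$. So, integrating \eqref{e:cell} against $\omega(\zeta)\dd\zeta$, we find $\cB\leq C\kappa(\cM+\cB)$. Hence $\cB\leq C\kappa\cM$ if $\kappa_0$ is small. In the same way \eqref{e:mass} gives $\int\omega(z_i(t))\leq C\cM$ on $I$. Inserting both bounds into \eqref{e:Qd} proves \eqref{e:close}.
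\end{proof}

\section{Mean-field limit for the weakly singular system}

\subsection{Flocking and the regularized flow}

Since the forces in Definition~\ref{d:sol} are merely integrable, we include a proof of the flocking estimate.

\begin{proof}[Proof of Proposition~\ref{p:flock}]
The momentum is conserved by antisymmetry. Write $\phi_{ij}$ for the value of the kernel at $x_{ij}$, and suppose that $\phi_{ij}\geq\ell\geq0$ on an initial time interval. Then $u_i=e^{\ell t}v_i$ solves
\[
\dot u_i=\int(\phi_{ij}-\ell)(u_j-u_i)\dd m_j.
\]
Let $G\geq0$ be a convex, Lipschitz, $C^1$ function which vanishes exactly on $\{|u|\leq A\}$. By symmetrization $\int G(u_i)$ is non-increasing, so $|u_i|\leq A$. The choice $\ell=0$ shows that $\operatorname{ess\,sup}_i|x_i|$ is continuous in time. As long as it does not exceed $R+2R/\lambda$ we may take $\ell=\lambda$. This gives $z_i(t)\in\Omega_t$, so that bound is never reached.
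\end{proof}

We measure the concentration of $\mu_t$ by
\[
\Lambda(t)=\sup_x\int(|x-y|+\delta)^{-1-\alpha}\dd\rho^\mu_t(y),
\]
which is a continuous function of $t$. Let $\Psi_{t,s}=(X_{t,s},V_{t,s})$ be the flow from time $s$ to time $t$ of the system $\dot x=v$, $\dot v=F^\sharp(t,x,v)$.

\begin{lemma}\label{l:flow}
Let $\mu_t$, $0\leq t\leq T'$, be a weakly continuous family of probability measures with zero momentum, with $\supp\mu_t\subset\Omega_t$ and $\Lambda(t)\leq\Lambda$. Then $\Psi_{t,s}\Omega_s\subset\Omega_t$ for $s\leq t\leq T'$, and the following hold with constants depending only on $n,\alpha,R,\Lambda$.
\begin{itemize}
\item[(i)] $|v|+|F^\sharp|\leq C_1e^{-\lambda t}$ on $\Omega_t$, where $C_1\geq1$.
\item[(ii)] Let $0\leq\gamma\leq\lambda/4$, and express the flow in the variables $(x,u)$, where $u=e^{\gamma t}v$ at time $t$. Then $|\nabla\Psi_{t,s}|+\delta|\nabla^2\Psi_{t,s}|\leq C$ on $\Omega_s$.
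\item[(iii)] Let $t_*=\lambda^{-1}\log_+(CA)$ and $c_n=2^n|B(0,1)|$. For every Borel set $Y\subset\R^n$,
\[
|\{z\in\Omega_0:X_{t,0}(z)\in Y\}|\leq c_ne^{C\min\{t,t_*\}}A^n|Y|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Along the flow,
\[
\ddt(e^{\lambda t}v)=\int(\phi^\sharp(x-y)-\lambda)(e^{\lambda t}w-e^{\lambda t}v)\dd\mu_t(y,w).
\]
The weight is non-negative while $|x|\leq R+2R/\lambda$, and $|e^{\lambda t}w|\leq A$. This gives the invariance of the sets $\Omega_t$. Put $a=\phi^\sharp*\rho^\mu_t$, so that $\nabla_vF^\sharp=-a\Id$. By \eqref{e:sharp}, on $\Omega_t$ we have
\[
\lambda\leq a\leq C,\qquad|\nabla a|\leq C,\qquad|F^\sharp|+|\nabla_xF^\sharp|+\delta|\nabla_x^2F^\sharp|\leq CAe^{-\lambda t},
\]
which contains (i).

First and second variations $(\xi,\upsilon)$ of $(x,u)$ solve
\[
\dot\xi=e^{-\gamma t}\upsilon,\qquad\dot\upsilon=-(a-\gamma)\upsilon+e^{\gamma t}\nabla_xF^\sharp\,\xi+\Sigma,
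\]
with $\Sigma=0$ for first variations. The quantity $J=\frac\lambda2|\xi|+|\upsilon|$ obeys
$\dot J\leq-\frac\lambda4|\upsilon|+Ce^{-3\lambda t/4}J+|\Sigma|$. Therefore
\[
\sup_{[s,T']}J+\int_s^{T'}|\upsilon|\dd t\leq C\Big(J(s)+\int_s^{T'}|\Sigma|\dd t\Big).
\]
This bounds the first derivatives. For the second variation in two unit directions we have $J(s)=0$ and
\[
\Sigma=e^{\gamma t}\nabla_x^2F^\sharp[\xi_1,\xi_2]-(\nabla a\cdot\xi_1)\upsilon_2-(\nabla a\cdot\xi_2)\upsilon_1,
\]
where $(\xi_1,\upsilon_1)$ and $(\xi_2,\upsilon_2)$ are the first variations. Thus $\int|\Sigma|\dd t\leq C/\delta$, and (ii) follows.

For (iii) take $\gamma=0$, $|\xi(s)|=1$ and $\upsilon(s)=0$. Then $\ddt|\upsilon|\leq-\lambda|\upsilon|+CAe^{-\lambda t}$, whence $|\nabla_xX_{t,s}-\Id|\leq CAe^{-\lambda s}$. Choose $s=\min\{t,t_*\}$, with the constant in $t_*$ so large that $|\nabla_xX_{t,s}-\Id|\leq\frac12$. For fixed $v$, the map $x\mapsto X_{t,s}(x,v)$ is then injective on the corresponding ball, with Jacobian at least $2^{-n}$. So $\{z\in\Omega_s:X_{t,s}(z)\in Y\}$ has measure at most $c_nA^n|Y|$. It remains to note that the Jacobian of $\Psi_{s,0}$ equals $\exp(-n\int_0^sa)\geq e^{-Cs}$.
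\end{proof}

\subsection{Uniform stability}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $A=R$ in \eqref{e:Omega}, and let
\[
\eta=\cW_1(\mu_0,f_0)+\delta,\qquad T_\delta=\lambda^{-1}\log(1/\delta),\qquad\gamma=\lambda/4.
\]
By Proposition~\ref{p:flock}, both solutions stay in a fixed ball. We may therefore assume that $\eta$ is smaller than any given constant depending on $n,\alpha,R,M$. After time $T_\delta$ every characteristic of either solution moves by at most $C\delta$ in phase space. So it suffices to consider $t\leq T_\delta$.

Let $\Lambda_0$ be an upper bound for $\int|x-y|^{-1-\alpha}\rho(y)\dd y$ over all $x$ and all probability densities $\rho\leq M$. The theorem reduces to the following statement.

\begin{claim}\label{c:boot}
Suppose that $\eta$ is small and that $\Lambda(t)\leq\Lambda_0+1$ on $[0,T']$, where $T'<T$ and $T'\leq T_\delta$. Then on that interval
\begin{equation}\label{e:boot}
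\sup_x\rho^\mu_t(B(x,\delta))\leq C\delta^n,\qquad\cW_1(\mu_t,f_t)\leq C\eta.
\end{equation}
The constant $C$ and the required smallness depend only on $n,\alpha,R,M$.
\end{claim}

Indeed, suppose that \eqref{e:boot} holds at some time $t$. For $\delta\leq r\leq1$ write
\[
(|x|+\delta)^{-1-\alpha}\leq\max\{|x|,r\}^{-1-\alpha}+\one_{|x|\leq r}(|x|+\delta)^{-1-\alpha}.
\]
The first function has Lipschitz constant $Cr^{-2-\alpha}$. The second is integrated over dyadic shells, using $\rho^\mu_t(B(x,r'))\leq C(r')^n$ for $r'\geq\delta$. With $r=\eta^{1/(n+1)}$ this gives
\[
\Lambda(t)\leq\Lambda_0+Cr^{-2-\alpha}\eta+Cr^{n-1-\alpha}\leq\Lambda_0+C\eta^{\frac{n-1-\alpha}{n+1}}\leq\Lambda_0+\tfrac12.
\]
At $t=0$ the bounds \eqref{e:boot} follow from \eqref{e:hyp}. By continuity, $\Lambda$ cannot reach $\Lambda_0+1$, and \eqref{e:main} follows.

We turn to the proof of the claim. Under its hypothesis Lemma~\ref{l:flow} applies, and
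\[
\rho^\mu_t(B(x,\delta))\leq\kappa\delta^\alpha\qquad\text{with }\kappa=4(\Lambda_0+1)\delta.
\]
Define $t_0=0$ and $t_{l+1}=t_l+\delta e^{\lambda t_l}/C_1$ as long as $t_l\leq T'$. The intervals $I_l=[t_l,t_{l+1}]$ have length at most $1$. By Lemma~\ref{l:flow}(i), Proposition~\ref{p:close} applies on each $I_l\cap[0,T']$ once $\delta$ is small. Moreover,
\begin{equation}\label{e:count}
\sum_le^{2\gamma t_{l+1}}=\frac{C_1}\delta\sum_le^{2\gamma t_{l+1}-\lambda t_l}|I_l|\leq\frac C\delta\int_0^\infty e^{-\lambda s/2}\dd s\leq\frac C\delta.
\end{equation}
In particular there are at most $C/\delta$ intervals. In Steps 1 and 2 we fix $t\leq T'$ and cut the partition at $t$.

\smallskip
\noindent\emph{Step 1: the flock does not concentrate.}
Fix $x_0$, and for $s\leq t$ let
\[
\psi_s(z)=\exp\left(-\left\langle\frac{X_{t,s}(z)-x_0}\delta\right\rangle\right).
\]
This function is constant along the flow, so only $\cQ_s(\psi_s)$ remains on the right hand side of \eqref{e:weak}. By Lemma~\ref{l:flow}(ii), applied in the variables $(x,v)$, we have $\delta|\nabla\psi_s|+\delta^2|\nabla^2\psi_s|\leq C\psi_s$ on the convex set $\Omega_s$.

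Extend $\log\psi_{t_{l+1}}$ from $\Omega_{t_{l+1}}$ to a $(C/\delta)$-Lipschitz function $\log\omega$ on $\R^{2n}$. During $I_l$ the flow moves points by at most $\delta$. Hence $\psi_s$ and $\omega$ are comparable on $\Omega_s$ for $s\in I_l$. Proposition~\ref{p:close} gives
\[
\int\psi_{t_{l+1}}\dd\mu_{t_{l+1}}\leq(1+C\delta)\int\psi_{t_l}\dd\mu_{t_l}.
\]
Multiplying at most $C/\delta$ such inequalities, we get $\int\psi_t\dd\mu_t\leq C\int\psi_0\dd\mu_0$. For $z\in\Omega_0$ we have $\psi_0(z)\leq C\delta^{-2n}\int_{B(z,\delta)\cap\Omega_0}\psi_0$. So, by \eqref{e:hyp} and Lemma~\ref{l:flow}(iii),
\[
\rho^\mu_t(B(x_0,\delta))\leq C\int\psi_0\dd\mu_0\leq C\int_{\Omega_0}\psi_0\dd z\leq C\int_{\R^n}e^{-\langle(x-x_0)/\delta\rangle}\dd x\leq C\delta^n.
\]
This is the first bound in \eqref{e:boot}.

\smallskip
\noindent\emph{Step 2: removing the close encounters.}
Let $\nu_t=\Psi_{t,0}\sharp f_0$. By Lemma~\ref{l:flow}, $\supp\nu_t\subset\Omega_t$ and $\rho^\nu_t\leq C$. Denote by $\cW^t$ the transport distance with cost $|x-x'|+e^{\gamma t}|v-v'|$. We show that
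\begin{equation}\label{e:munu}
\cW^t(\mu_t,\nu_t)\leq C\eta.
\end{equation}
Let $G$ be $1$-Lipschitz for this cost. Let $G_\delta$ be its mollification at scale $\delta$ in the variables $(x,e^{\gamma t}v)$, so that $|G-G_\delta|\leq C\delta$. Put $\psi_s=G_\delta\circ\Psi_{t,s}$. By Lemma~\ref{l:flow}(ii), $\psi_0$ is $C$-Lipschitz on $\Omega_0$, and
\[
\delta|\nabla_v\psi_s|+\delta^2|\nabla_z\nabla_v\psi_s|\leq C\delta e^{2\gamma s}\qquad\text{on }\Omega_s.
\]
We apply Proposition~\ref{p:close} on $I_l$ with the constant weight $C\delta e^{2\gamma t_{l+1}}$. By \eqref{e:weak} and \eqref{e:count},
\[
\int G_\delta\dd(\mu_t-\nu_t)=\int\psi_0\dd(\mu_0-f_0)+\int_0^t\cQ_s(\psi_s)\dd s
\leq C\cW_1(\mu_0,f_0)+C\kappa\delta\sum_le^{2\gamma t_{l+1}}\leq C\eta.
\]
Kantorovich duality yields \eqref{e:munu}.

\smallskip
\noindent\emph{Step 3: coupling of characteristics.}
Both $\nu$ and $f$ have bounded spatial densities, and we can now follow \cite{NS}. Write $(X,V)=\Psi_{t,0}(z)$ and $(\bar X,\bar V)=\bar\Phi_t(z)$, and let primes denote evaluation at a second point $z'$. Define the potential and kinetic errors
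\[
\cP=\int|X-\bar X|\dd f_0,\qquad\cK=\int|\Delta|\dd f_0,\qquad\Delta=V-\bar V.
\]
Then $\dot\Delta=Z_1+Z_2+Z_3$, where
\begin{align*}
Z_1&=\int[\phi(X-X')-\phi(\bar X-\bar X')](V'-V)\dd f_0(z'),\\
Z_2&=\int\phi(\bar X-\bar X')(\Delta'-\Delta)\dd f_0(z'),\\
Z_3&=F^\sharp(t,X,V)-F(\nu_t)(X,V).
\end{align*}

For $Z_1$ we use $|\phi(p)-\phi(q)|\leq(|p|^{-1-\alpha}+|q|^{-1-\alpha})|p-q|$ and $|V'-V|\leq2Re^{-\lambda t}$. The singularity is integrable against $\rho^\nu_t$ and $\rho^f_t$, so
\[
\int|Z_1|\dd f_0\leq Ce^{-\lambda t}\cP.
\]

Next,
\[
Z_2=-\lambda\Delta+\lambda\int\Delta\dd f_0+\int[\phi(\bar X-\bar X')-\lambda](\Delta'-\Delta)\dd f_0(z').
\]
The last kernel is symmetric and non-negative. After multiplication by $\Delta/|\Delta|$ and integration, that term is non-positive. Since $f$ and $\mu$ are centered, $\int\Delta\dd f_0=\int v\dd(\nu_t-\mu_t)$, which is bounded by $Ce^{-\gamma t}\eta$ in view of \eqref{e:munu}. Thus $Z_2$ contributes at most $-\lambda\cK+Ce^{-\gamma t}\eta$ to $\dot\cK$.

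For $Z_3$, note that \eqref{e:sharp} and the bound on $\rho^\nu_t$ give, for $(y,w),(y',w')\in\Omega_t$,
\[
\int\big|\phi^\sharp(x-y)(w-v)-\phi^\sharp(x-y')(w'-v)\big|\dd\nu_t(x,v)\leq C|w-w'|+Ce^{-\lambda t}|y-y'|.
\]
We integrate this against an optimal plan for \eqref{e:munu}. Replacing $\phi^\sharp$ by $\phi$ in the force generated by $\nu_t$ costs a further $Ce^{-\lambda t}\|\phi-\phi^\sharp\|_{L^1}\leq Ce^{-\lambda t}\delta^{n-\alpha}$. Hence $\int|Z_3|\dd f_0\leq Ce^{-\gamma t}\eta$.

Altogether,
\begin{equation}\label{e:PK}
\dot\cP\leq\cK,\qquad\dot\cK\leq-\lambda\cK+Ce^{-\lambda t}\cP+Ce^{-\gamma t}\eta,\qquad\cP(0)=\cK(0)=0.
\end{equation}
So $y=\lambda\cP+\cK$ satisfies $\dot y\leq Ce^{-\lambda t}y+Ce^{-\gamma t}\eta$. Both coefficients are integrable on $[0,\infty)$, and therefore $y\leq C\eta$. Finally,
\[
\cW_1(\mu_t,f_t)\leq\cW^t(\mu_t,\nu_t)+\cP+\cK\leq C\eta.
\]
This proves Claim~\ref{c:boot} and the theorem.
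\end{proof}

\begin{remark}\label{r:limit}
Solutions of \eqref{e:CS} are continued through collisions by removing a cut-off at fixed $N$, see \cite{P14,P15}. Such limits exist for all data. Indeed, for $\e>0$, in the notation of Section~\ref{s:close},
\[
\ddt\sum_{i,j}|v_{ij}|=-\frac1N\sum_{i,j,k}\phi_\e(x_{ik})q_{ik|j}\leq-\frac1N\sum_{i,k}\phi_\e(x_{ik})|v_{ik}|\leq-\sum_i|\dot v_i|,
\]
so Helly's theorem applies. As our constants do not depend on $\e$, the estimates \eqref{e:main}, \eqref{e:any} and \eqref{e:chaos} hold for every pointwise limit as $\e\to0$. Uniqueness for the particle system is never used.
\end{remark}

\subsection{Regular solutions and propagation of chaos}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
Let $f^\delta$ be the solution of \eqref{e:VE} with the smooth kernel $\phi^\sharp$ and datum $f_0$. It is supported in $\Omega_t$ by Proposition~\ref{p:flock}, and is transported by the flow $\Psi$ associated with $\mu=f^\delta$. Let $\Lambda_0$ bound $\int|x-y|^{-1-\alpha}\rho(y)\dd y$ over all probability densities $\rho\leq2c_nM$. As long as $\Lambda(t)\leq\Lambda_0+1$, Lemma~\ref{l:flow}(iii) gives
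\[
\rho_t^{f^\delta}\leq c_nMe^{C\min\{t,t_*\}}.
\]
This is at most $2c_nM$ on an interval $[0,T)$ independent of $\delta$. If $A$ is small, then $t_*=0$ and we can take $T=\infty$. In turn $\Lambda(t)\leq\Lambda_0$, so by continuity both bounds hold on all of $[0,T)$.

By Lemma~\ref{l:flow}, the flows are Lipschitz on $[0,T)\times\Omega_0$, uniformly in $\delta$. Along a sequence $\delta\to0$ they converge locally uniformly to a map $\bar\Phi_t$. Put $f_t=\bar\Phi_t\sharp f_0$. For each $t$, the spatial densities and currents of $f^\delta_t$ converge to those of $f_t$ weakly-$*$ in $L^\infty$, while $\|\phi-\phi^\sharp\|_{L^1}\to0$. The forces therefore converge pointwise to $F(f)$. Being equi-Lipschitz, they converge uniformly on $\Omega_t$. Thus $\bar\Phi_t$ is the characteristic flow of $F(f)$, and $f$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chaos}]
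We use the following fact, see \cite{FG}. The empirical measure of $N$ independent samples from a law supported in a fixed ball of $\R^{2n}$, $n\geq2$, is at expected $\cW_1$ distance at most $CN^{-1/(2n)}$ from that law.

Cover $\supp f_0$ by at most $CN$ cubes of side $\delta_N$. The number $\cN$ of agents in one cube is binomial with mean at most $M\log N$, so $\E e^{\cN}\leq N^{2M}$. By Markov's inequality and a union bound, outside an event of probability $C/N$ every cube contains at most $(2M+2)\log N$ agents. In that case the last condition in \eqref{e:hyp} holds for $\mu_0^N$, and hence for its translate $\tilde\mu^N_0$, with $\delta=\delta_N$ and a larger $M$. The solution $\tilde\mu^N$ is centered, and Theorem~\ref{t:main} with $2R$ in place of $R$ gives
\[
\sup_{s<T}\cW_1(\tilde\mu^N_s,f_s)\leq C\left(\cW_1(\mu^N_0,f_0)+|v_c|+\delta_N\right).
\]
On the exceptional event the left hand side is bounded by Proposition~\ref{p:flock}. Since $\E|v_c|\leq R/\sqrt N$, the first estimate in \eqref{e:chaos} follows.

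For the second, let $\bar z_1,\dots,\bar z_N$ be independent with law $f_t$, and let $\bar\mu^N$ be their empirical measure. As $\cW_1(\mu_t^N,\tilde\mu_t^N)\leq(1+t)|v_c|$, we have
\[
\E\,\cW_1(\mu^N_t,\bar\mu^N)\leq C\big(\delta_N+t/\sqrt N\big).
\]
Let $\sigma$ be a permutation which realizes $\cW_1(\mu_t^N,\bar\mu^N)$, and let $\pi$ be an independent uniform permutation. Then $\sigma\pi$ is uniform and independent of the $\bar z_i$. So $(z_{\pi(l)}(t))_{l\leq k}$ and $(\bar z_{\sigma\pi(l)})_{l\leq k}$ have the laws $f_t^{(k)}$ and $f_t^{\otimes k}$. Their expected distance is at most $k\,\E\,\cW_1(\mu^N_t,\bar\mu^N)$.
\end{proof}

\section{Failure of the limit for the strongly singular system}

When $\phi(r)$ is not integrable at $r=0$, a tight cluster aligns before it can disperse, however small its mass is. This is the mechanism behind Theorem~\ref{t:fail}.

\begin{proof}[Proof of Theorem~\ref{t:fail}]
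By \cite{CCMP}, for $\alpha\geq1$ every configuration with distinct positions generates a global smooth solution of \eqref{e:CS}. Its energy $\int|v|^2\dd\mu^N_t$ and its maximal speed are non-increasing.

Start from any configurations in $\{|x|\leq R,\ |v|\leq R\}$ whose empirical measures converge to $f_0$. Partition $\R^n$ into cubes of side $h\leq1$, and let $0<r_0\leq h/4$. Keeping the velocities, move the agents of each cube $Q$ to distinct points within distance $r_0/2$ of its center. Let $m_Q$ and $u_Q$ be the mass and the initial mean velocity of the resulting cluster.

Up to the time $t_h=h/(8R)$, different clusters remain at distance at least $h/2$. The force on an agent from the other clusters is then at most $\Gamma=2R(h/2)^{-\alpha}$. Let $\cA(t)$ be the velocity diameter of one cluster. Its spatial diameter is at most $\cD(t)=r_0+\int_0^t\cA\dd s$. Evaluating \eqref{e:CS} at a pair which realizes $\cA$, we find
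\[
\dot\cA\leq-\frac1N\cD^{-\alpha}\cA+2\Gamma\qquad\text{a.e. on }[0,t_h].
\]
Integrating, as in \cite{HL}, we get
\[
\frac1N\int_{r_0}^{\cD(t_h)}r^{-\alpha}\dd r\leq2R+2\Gamma t_h.
\]
Fix $N$ and $h$, and let $r_0\to0$. Since $\alpha\geq1$, this forces $\cD(t_h)\to0$, and so $\int_0^{t_h}\cA\dd s\to0$ for each cluster. Hence there are times $t(r_0)\to0$ at which the velocity diameters of all clusters tend to zero. By then the mean velocities have changed by at most $\Gamma t(r_0)$. Thus the energy at time $t(r_0)$ tends to
\[
\mathcal E^N_h=\sum_Qm_Q|u_Q|^2.
\]

Let $\rho_0$ and $u_0$ be the spatial density and the mean velocity field of $f_0$. For fixed $h$, weak convergence and Jensen's inequality give
\[
\limsup_{N\to\infty}\mathcal E^N_h\leq\int\rho_0|u_0|^2\dd x=\int|v|^2\dd f_0-c,\qquad c=\int|v-u_0(x)|^2\dd f_0.
\]
Here $c>0$ because $f_0$ is a density. Choose $h=h_N\to0$ so slowly that the same bound holds for $\mathcal E^N_{h_N}$. Then choose $r_0$ so small that $t(r_0)\leq1/N$ and that the energy at that time is at most $\mathcal E^N_{h_N}+1/N$. The agents were displaced by at most $Ch_N$, so $\cW_1(\mu_0^N,f_0)\to0$. Monotonicity of the energy completes the proof.
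\end{proof}

\begin{remark}
We close with two comments on the scope of these results. First, we do not prove that $\rho^f$ stays bounded for large data at a fixed coupling strength. Theorem~\ref{t:main} applies for as long as it does. If a regular solution is global but its density is not bounded uniformly in time, centered flocks still converge to it uniformly on $[0,\infty)$, although we get no rate. Indeed, by Proposition~\ref{p:flock} the distance $\cW_1(\mu_t,f_t)$ changes by at most $Ce^{-\lambda s}$ after any time $s$. Second, the configurations of Theorem~\ref{t:fail} are far from typical, and that theorem does not exclude propagation of chaos for independent data when $\alpha\geq1$.
\end{remark}

\end{document}
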